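\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{Low diameter decompositions of graphs\\ with a forbidden induced or fat minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a graph on $n$ vertices does not contain the $1$-subdivision of $K_h$ as an induced minor, then its vertex-weighted metrics have padded decompositions with parameter $O(h^3 4^{\log^* n})$. The previous bound was $O(\log n)$, which holds in every metric space. The result follows from a coloring theorem for spaces with no fat $K_h$ minor.

For bounded degrees, we remove the dependence on $n$. Every graph of bounded degree with no fat $K_h$ minor has asymptotic dimension less than $9^h$ and finite Assouad--Nagata dimension. This answers a question of Bonamy et al.\ for such graphs, and in particular for finitely generated groups. We also prove a conjecture of Tomon on the density at which graphs with no induced weak-subdivision of $K_t$ must have linear sized anticomplete pairs.
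\end{abstract}

\section{Introduction}

A \emph{string graph} is the intersection graph of curves in the plane. Two disjoint vertex sets are \emph{anticomplete} if no edge joins them. Many results on string graphs rest on breaking them into large anticomplete sets. The main tool is the theorem, conjectured by Fox and Pach \cite{FP} and stated by Lee \cite{Lee}, that string graphs with $m$ edges have separators of size $O(\sqrt m)$. Tomon \cite{T} showed that two linear sized anticomplete sets appear as soon as the edge density is below $1/4$.

Such statements often need no geometry, only a forbidden subdivision \cite{CSSS,KL,T}. An \emph{induced minor} is obtained by deleting vertices and contracting edges. Let $K_h^{(1)}$ be $K_h$ with each edge subdivided once. No string graph has $K_5^{(1)}$ as an induced minor. We study how far the graphs with no $K_h^{(1)}$ induced minor can be broken up.

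Let $(V,d)$ be a finite metric space. A random partition of $V$ is \emph{$(\beta,\Lambda)$-padded} if its parts have diameter at most $\Lambda$, and for every $t>0$, each ball of radius $t$ meets more than one part with probability at most $\beta t/\Lambda$. Every $n$-point metric space has such partitions with $\beta=O(\log n)$ \cite{Bartal}. Klein, Plotkin and Rao \cite{KPR} proved that in $K_h$-minor-free graphs $\beta$ depends only on $h$, and Conroy and Filtser \cite{CF} obtained the optimal bound $O(\log h)$.

Lee's proof of the separator theorem went through an analogue of this for region intersection graphs. A gap in that step was found in 2024. Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak \cite{DRSW} proved the separator theorem by a different route, and constructed padded partitions for region intersection graphs over minor-free graphs. They conjectured that $\beta=O(\log h)$ holds for all vertex-weighted graphs with no $K_h^{(1)}$ induced minor. To our knowledge, nothing better than $O(\log n)$ was known for this class. We show that $\beta$ is almost independent of $n$.

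\begin{theorem}\label{thm:padded}
Let $h\ge3$, and let $G$ be a connected graph on $n$ vertices with no $K_h^{(1)}$ induced minor. Let $\omega$ be a positive weight function on $V(G)$, and give each edge $uv$ length $(\omega(u)+\omega(v))/2$. Then for every $\Lambda>0$, the shortest path metric has a $(\beta,\Lambda)$-padded partition with $\beta=O(h^3 4^{\log^*n})$.
\end{theorem}

For example, all but $\epsilon n$ vertices of $G$ can be covered by pairwise anticomplete sets, each of diameter $O(\beta/\epsilon)$ in $G$. Also, by \cite{KLMN}, these metrics embed into Euclidean space with distortion $O(\sqrt{\beta\log n})$.

The natural setting for our proof is more general. A \emph{$\delta$-fat $K_h$ minor} in a geodesic metric space consists of connected sets $A_1,\dots,A_h$ and paths $P_{ij}$ from $A_i$ to $A_j$, for $i<j$. Any two of these sets must be at distance at least $\delta$, except that $P_{ij}$ may be close to $A_i$ and $A_j$. See Georgakopoulos and Papasoglu \cite{GP} for background. A connected graph is viewed as a geodesic space by treating its edges as intervals.

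A set is \emph{$r$-connected} if any two of its points are joined by a sequence of its points with steps of length at most $r$. Its maximal $r$-connected subsets are its \emph{$r$-components}. A coloring is \emph{$(r,D)$-bounded} if the $r$-components of each color class have diameter at most $D$. Write $n_0=n$ and $n_{i+1}=\lfloor\log_2n_i\rfloor+1$, so that $n_k$ is essentially the $k$-times iterated logarithm of $n$.

\begin{theorem}\label{thm:main}
Let $h\geq3$ and $k\ge0$. Let $V$ be a set of at most $n$ points in a geodesic space with no $\delta$-fat $K_h$ minor. Then for every $r\geq\delta$, the set $V$ has an $(r,\,14h^22^kn_kr)$-bounded coloring with $(2^{k+1}+1)^h$ colors.
\end{theorem}

A space has \emph{asymptotic dimension} at most $q$ if for every $r$ there are a $D$ and an $(r,D)$-bounded coloring with $q+1$ colors. It has \emph{Assouad--Nagata dimension} at most $q$ if one can take $D=O(r)$. Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott \cite{B+} proved that minor-free graphs have asymptotic dimension at most $2$, and asked whether excluding a fat minor also bounds the dimension.

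For string graphs, the dimension is bounded because they are quasi-isometric to planar graphs \cite{CCTZ,D}. In general, a graph with no fat $K_h$ minor need not be quasi-isometric to a $K_h$-minor-free graph \cite{DHIM}. Hickingbotham \cite{H} obtained the optimal bound $2$ for \emph{hereditary} classes of bounded degree. Heredity is a strong assumption here, since deleting vertices can create fat minors. We answer the question for all graphs of bounded degree.

\begin{theorem}\label{thm:degree}
Let $G$ be a connected, possibly infinite, graph of maximum degree at most $\Delta$ with no $\delta$-fat $K_h$ minor, where $h\ge3$. Then $G$ has asymptotic dimension less than $9^h$, and finite Assouad--Nagata dimension. The diameter bounds and the Assouad--Nagata dimension are bounded in terms of $\Delta,\delta,h$ and the scale $r$ only, with $r$ entering only the former.
\end{theorem}

In particular, a Cayley graph of a finitely generated group of infinite Assouad--Nagata dimension contains arbitrarily fat $K_h$ minors for every $h$.

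Theorems \ref{thm:main} and \ref{thm:padded} are proved in Section \ref{sec:main}, and Theorem \ref{thm:degree} in Section \ref{sec:degree}. In Section \ref{sec:remarks}, we discuss what remains open and prove the conjecture of Tomon \cite{T} that extends his threshold theorem from $K_5$ to $K_t$.

\subsection{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$. Let $\log^*n$ be the least $k$ with $n_k\le2$; this agrees with the usual definition up to an additive constant. The distance in the whole space is $d$, and the distance in a subgraph $D$ is $d_D$. Diameters always refer to $d$.

We often refine colorings. Given a coloring with $a$ colors, color each monochromatic $r$-component again with $b$ colors, and record both colors. The result uses $ab$ colors, and its monochromatic $r$-components are those of the second colorings.

Both of our main arguments end with the following lemma.

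\begin{lemma}\label{lem:end}
Let $A_1,\dots,A_h$ be connected sets at pairwise distance at least $\delta$, in a geodesic space with no $\delta$-fat $K_h$ minor. Let $Z$ be $r$-connected. Suppose that for all $x\in Z$ and $i\in[h]$, some path of length at most $R$ joins $x$ to $A_i$ and has distance at least $\delta$ from every $A_\ell$ with $\ell\neq i$. Then $Z$ has diameter at most $\binom h2(2R+\delta+r)$.
\end{lemma}

\begin{proof}
Let $s=2R+\delta$, and suppose that $d(x,y)>\binom h2(s+r)$ for some $x,y\in Z$. Follow a sequence in $Z$ from $x$ to $y$ with steps at most $r$. For $0\le a<\binom h2$, take its first point at distance at least $a(s+r)$ from $x$. These $\binom h2$ points are pairwise at least $s$ apart. Label them $x_{ij}$, where $i<j$. The paths from $x_{ij}$ to $A_i$ and to $A_j$ together contain a path $P_{ij}$ from $A_i$ to $A_j$. This gives a $\delta$-fat $K_h$ minor.
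\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:padded}}\label{sec:main}

As in \cite{KPR}, we refine a coloring $h$ times, and each round supplies every monochromatic component with a new branch set. The danger is that a path to one branch set passes close to another. This cannot happen if the branch sets are far apart and the starting point is roughly \emph{equidistant} from them, an observation used in \cite{DRSW}.

To find such a set, we grow a connected set one point at a time. Each point $x$ has an interval of times during which the growing set is at the right distance from it. These intervals may have very different lengths, and we must choose a common time for each monochromatic component. This is done in Section \ref{sec:intervals}, and is the only source of the dependence on $n$. The branch sets are constructed in Section \ref{sec:branch}, and the padded partitions in Section \ref{sec:random}.

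\subsection{Nested intervals}\label{sec:intervals}

An \emph{interval system of depth $L$} on a graph $F$ assigns to each vertex $x$ nonempty intervals of integers $I_0(x)\subseteq\dots\subseteq I_L(x)$, such that
\[
I_s(x)\subseteq I_{s+1}(y)\qquad\text{whenever $x,y$ are adjacent and $s<L$.}
\]
The next lemma is a coloring version of the interior point problem from differential privacy. Its recursion is modeled on \cite{BNS,BNSV}, and is related to that of Cole and Vishkin \cite{CV}.

\begin{lemma}\label{lem:intervals}
Let $L=2^kn_k-1$, and consider an interval system of depth $L$ on $F$ with all intervals in $[n]$. Then $V(F)$ can be colored with $2^{k+1}$ colors such that for every monochromatic component $Y$, the intervals $I_L(x)$, $x\in Y$, have a common element.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $L=n-1$. Let
\[
a(x)=\frac1n\sum_{s=0}^{n-1}\min I_s(x).
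\]
If $x,y$ are adjacent, then $\min I_{s+1}(y)\le\min I_s(x)$. Hence $n(a(y)-a(x))\le\min I_0(y)-\min I_L(x)<n$, and by symmetry $|a(x)-a(y)|<1$. Color $x$ by the parity of $\lfloor a(x)\rfloor$. Then $\lfloor a(x)\rfloor$ is constant on monochromatic components. It lies between $\min I_L(x)$ and $\min I_0(x)$, so it belongs to $I_L(x)$.

Now let $k\geq1$, and write $L=2L'+1$, where $L'=2^{k-1}n_k-1$. Let $\lambda_s(x)$ be the largest $\ell$ such that $I_s(x)$ contains a multiple of $2^\ell$. These numbers lie in $\{0,\dots,n_1-1\}$ and are nondecreasing in $s$. Also, $\lambda_s(x)\le\lambda_{s+1}(y)$ for adjacent $x,y$. Therefore
\[
J_s(x)=[\lambda_{L'+1-s}(x),\ \lambda_{L'+1+s}(x)]\qquad(0\le s\le L')
\]
is an interval system of depth $L'$ on a range of $n_1$ integers. By induction, there is a coloring with $2^k$ colors such that each monochromatic component $Y$ has an integer $\ell$ with
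\[
\lambda_1(x)\le\ell\le\lambda_L(x)\qquad\text{for all }x\in Y.
\]

Fix $Y$. For adjacent $x,y$, both $I_1(x)$ and $I_1(y)$ contain $I_0(x)$. So $\bigcup_{x\in Y}I_1(x)$ is an interval. It contains no multiple of $2^{\ell+1}$, and thus lies strictly between two consecutive multiples $p$ and $p'$ of $2^{\ell+1}$. Let $m=(p+p')/2$. For $x\in Y$, the interval $I_L(x)$ contains $I_1(x)$ and a multiple of $2^\ell$. Hence it contains one of $p,m,p'$.

Color $Y$ with two colors, according to whether $m\in I_L(x)$. If $x,y$ are adjacent and neither $I_L(x)$ nor $I_L(y)$ contains $m$, then these intervals lie on the same side of $m$, as they intersect. So in each new monochromatic component, one of $p,m,p'$ belongs to all the intervals.
\end{proof}

\subsection{Finding a branch set}\label{sec:branch}

Consider the setting of Theorem \ref{thm:main}. Let $M=2^kn_k$ and $w=2Mr$, and note that $w\ge2r$.

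\begin{lemma}\label{lem:round}
Every $r$-connected set $Z\subseteq V$ can be colored with $2^{k+1}+1$ colors such that each monochromatic $r$-component $Y$ satisfies one of the following.
\begin{enumerate}
\item $Y$ has diameter at most $10w$.
\item There is a compact connected set $A$, all of whose points are within distance $r/2$ of $Z$, such that $4w\le d(x,A)\le6w$ for every $x\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $Z$ as $z_1,\dots,z_N$ so that each $z_i$ with $i>1$ is within distance $r$ of an earlier point. Fix a geodesic from $z_i$ to such a point. Let $B_t$ be the union of $z_1$ and the geodesics chosen for $z_2,\dots,z_t$. Then $B_t$ is compact and connected, and its points are within distance $r/2$ of $\{z_1,\dots,z_t\}$.

Reserve one color for the points $x\in Z$ with $d(x,z_1)<5w$. They form a set of diameter at most $10w$. For each remaining $x\in Z$, define
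\[
f_x(t)=d(x,\{z_1,\dots,z_t\}),\qquad I_s(x)=\{t\in[N]:|f_x(t)-5w|\le(s+1)r\}.
\]
The function $f_x$ is nonincreasing, starts at a value at least $5w$, ends at $0$, and drops by at most $r$ in each step. So $I_s(x)$ is a nonempty interval. If $d(x,y)\le r$, then $|f_x(t)-f_y(t)|\le r$ for all $t$, and hence $I_s(x)\subseteq I_{s+1}(y)$.

Apply Lemma \ref{lem:intervals}, with $L=M-1$, to the graph joining the remaining points at distance at most $r$. Each monochromatic $r$-component $Y$ gets a time $t$ such that $|f_x(t)-5w|\le Mr$ for all $x\in Y$. As $f_x(t)-r/2\le d(x,B_t)\le f_x(t)$, we can take $A=B_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the $r$-components of $V$, and refine $h$ times using Lemma \ref{lem:round}. This uses $(2^{k+1}+1)^h$ colors. A final monochromatic $r$-component $Z_h$ belongs to a chain $Z_0\supseteq\dots\supseteq Z_h$, where $Z_i$ is a monochromatic $r$-component after round $i$. We show that $Z_h$ has diameter at most $7h^2w=14h^22^kn_kr$.

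This is clear if the first outcome occurs anywhere in the chain. Otherwise, let $A_i$ be the set given for $Z_i$. If $i<\ell$, then all points of $A_\ell$ are within distance $r/2$ of $Z_{\ell-1}\subseteq Z_i$. Therefore
\begin{equation}\label{eq:far}
d(A_i,A_\ell)\ge4w-r/2>3w.
\end{equation}
Let $x\in Z_h$, and take a shortest path from $x$ to $A_i$. It has length at most $6w$. Suppose that it has a point $u$ with $d(u,A_\ell)<r$ for some $\ell\ne i$. Then $d(x,u)>4w-r$, so $d(u,A_i)<2w+r$. This gives $d(A_i,A_\ell)<2w+2r\le3w$, contradicting (\ref{eq:far}).

The space has no $r$-fat $K_h$ minor, as $r\ge\delta$. By Lemma \ref{lem:end}, the diameter of $Z_h$ is at most $\binom h2(12w+2r)\le7h^2w$.
\end{proof}

\subsection{Random partitions}\label{sec:random}

Bounded colorings are known to give padded partitions, see \cite{CF}. We include a short proof of the form we need.

\begin{lemma}\label{lem:random}
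Suppose that a finite metric space has an $(r,D)$-bounded coloring with $c$ colors. Then it has a random partition into parts of diameter at most $D+r/2$, in which each ball of radius $t$ is split with probability at most $16t\ln(2c)/r$.
\end{lemma}

\begin{proof}
Let $\kappa=4\ln(2c)/r$. For each monochromatic $r$-component $C$, set
\[
g_C(y)=\max\{0,r/4-d(y,C)\},\qquad q_C(y)=e^{\kappa g_C(y)}-1,
\]
and let the $E_C$ be independent exponential random variables of mean $1$. Assign $y$ to the component minimizing $E_C/q_C(y)$, among those with $q_C(y)>0$. The parts have diameter at most $D+r/2$.

Let $B$ be the ball of radius $t$ around $x$. We may assume that $t\le r/4$. Let $\mathcal S$ be the family of components with $d(x,C)<r/2$. Only these can be chosen by a point of $B$. They have distinct colors, so $|\mathcal S|\le c$.

Let $q_C^-$ and $q_C^+$ be the minimum and maximum of $q_C$ on $B$. All of $B$ is assigned to $C$ if $E_C/q_C^-<E_{C'}/q_{C'}^+$ for every $C'\ne C$. This event has probability at least $q_C^-/\sum_{C'}q_{C'}^+$. Put $S=\sum_{C\in\mathcal S}e^{\kappa g_C(x)}$. The component containing $x$ shows that $S\ge2c\ge2|\mathcal S|$. Since each $g_C$ is $1$-Lipschitz, $B$ is not split with probability at least
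\[
\frac{\sum_{C\in\mathcal S} q_C^-}{\sum_{C\in\mathcal S} q_C^+}\ge\frac{e^{-\kappa t}S-|\mathcal S|}{e^{\kappa t}S-|\mathcal S|}\ge1-2(1-e^{-2\kappa t})\ge1-4\kappa t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:padded}]
Let $k=\log^*n$ and $r=\Lambda/(200h^22^k)$. As in \cite{DRSW}, we first set aside the heavy vertices. Let $G'$ be induced by the vertices of weight at most $2r$. Its edges have length at most $2r$, and it contains every nontrivial path of $G$ of length at most $r$.

We claim that no component of $G'$ has a $7r$-fat $K_h$ minor. Suppose that one does. Replace each set $S$ of the minor by the set $S^*$ consisting of the vertices in $S$ and the ends of the edges whose interior meets $S$. Then $S^*$ induces a connected subgraph, and its vertices are within distance $2r$ of $S$. Sets at distance at least $7r$ become anticomplete. Now take a shortest path from $A_i^*$ to $A_j^*$ in $G'[P_{ij}^*]$. Contracting the interiors of these paths and the sets $A_i^*$ gives a $K_h^{(1)}$ induced minor, a contradiction.

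Apply Theorem \ref{thm:main} at scale $7r$ to each component of $G'$, and color the other vertices arbitrarily. Since $n_k\le2$, this is an $(r,196h^22^kr)$-bounded coloring of $G$ with $c=(2^{k+1}+1)^h$ colors. Lemma \ref{lem:random} gives a $(\beta,\Lambda)$-padded partition with
\[
\beta=16\ln(2c)\Lambda/r=O(h^3(k+1)2^k)=O(h^34^k).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

Here the branch sets come from breadth-first searches, as in \cite{KPR}. Each search takes place in a subgraph that avoids the earlier branch sets. A path to an earlier branch set must leave this subgraph, and it might pass close to the new branch set as it does so. We prevent this by giving each path a \emph{tip} of constant length. Since the degrees are bounded, a constant number of colors makes the tips within a color class either equal or far apart.

This gives finite Assouad--Nagata dimension. We then use Theorem \ref{thm:main} to make the number of colors independent of $\Delta$ and $\delta$.

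\subsection{Cells}

We may assume that $\Delta\ge2$, and that $\delta$ and $r$ are positive integers. Define
\[
\tau_j=12^{h-j}\delta\quad(0\le j\le h),\qquad R_0=r,\qquad R_j=28\tau_jR_{j-1}\quad(j\in[h]).
\]
An $r$-connected set $Z\subseteq V(G)$ is a \emph{$j$-cell} if there are connected subgraphs $D,A_1,\dots,A_j$, and walks $P_i(x)$ of length at most $R_j$ from $x$ to $A_i$, such that the following hold for all $x\in Z$ and $i\in[j]$.
\begin{enumerate}
\item[(C1)] $D$ contains every walk of length at most $r$ starting in $Z$.
\item[(C2)] $d(A_i,D)\ge\tau_j$. Also, $d(A_i,A_\ell)\ge\delta$ and $d(P_i(x),A_\ell)\ge\delta$ for $\ell\in[j]\setminus\{i\}$.
\item[(C3)] $P_i(x)$ is a walk in $D$ followed by a walk $T_i(x)$, its \emph{tip}. Every $y\in V(D)$ with $d(y,T_i(x))\le\tau_j$ satisfies $d_D(x,y)\le R_j$.
\end{enumerate}
The set $V(G)$ is a $0$-cell, with $D=G$.

\begin{lemma}\label{lem:cell}
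Let $j<h$. Every $j$-cell $Z$ can be colored with at most $2\Delta^{10\tau_{j+1}+1}$ colors such that each monochromatic $r$-component is a $(j+1)$-cell or has diameter at most $2R_{j+1}$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_{j+1}$ and $R=R_j$, so that $\tau_j=12\tau$ and $R_{j+1}=28\tau R$. Let $\Gamma$ be the graph on $V(D)$ joining the pairs at distance at most $8\tau$ in $G$. Fix $o\in Z$, and let $\phi(y)$ be the distance from $o$ to $y$ in $\Gamma$. Then $|\phi(x)-\phi(y)|\le d_D(x,y)$.

First, color $x\in Z$ by the parity of $\lfloor\phi(x)/r\rfloor$. By (C1), each monochromatic $r$-component $Y$ has an integer $a$ with $a\le\phi(x)<a+r$ for all $x\in Y$. If $a\le R+1$, then $\phi\le2R$ on $Y$. In this case $Y$ has diameter at most $32\tau R\le2R_{j+1}$, and needs no further coloring. Suppose that $a\ge R+2$.

\medskip\noindent\emph{The new branch set.} Let $S=\{y\in V(D):\phi(y)\le a-R-2\}$. This set is nonempty and connected in $\Gamma$. Form the connected subgraph $A=A_{j+1}$ from $S$ by adding a shortest path of $G$ for each edge of $\Gamma[S]$. Every vertex of $A$ is within distance $4\tau$ of $S$.

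If $x\in Y$ and $d_D(x,y)\le R$, then $\phi(y)\ge a-R$, so $d(y,S)>8\tau$. Thus
\begin{equation}\label{eq:moat}
x\in Y\text{ and }d_D(x,y)\le R\quad\Longrightarrow\quad d(y,A)>4\tau.
\end{equation}
In particular, $d_D(x,y)>R$ for all $x\in Y$ and $y\in S$. By (C3), we get $d(S,T_i(x))>12\tau$, and so $d(A,T_i(x))>8\tau$. The rest of $P_i(x)$ is covered by (\ref{eq:moat}). Hence
\begin{equation}\label{eq:old}
d(P_i(x),A)\ge\delta\qquad\text{for all }x\in Y,\ i\in[j].
\end{equation}

\noindent\emph{The new walks.} For each vertex $s$ of $G$ with $d(s,A)=4\tau$, fix a shortest path $\gamma(s)$ from $s$ to $A$. Let $x\in Y$. Some path of $\Gamma$ with at most $R+r+1\le3R$ edges joins $x$ to $S$. Replace each of its edges by a shortest path of $G$. Follow the resulting walk to its first vertex $s(x)$ at distance $4\tau$ from $A$, which exists by (\ref{eq:moat}), and then follow $\gamma(s(x))$.

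This is the walk $P_{j+1}(x)$. Its length is at most $24\tau R+4\tau\le R_{j+1}$. Let its tip $T_{j+1}(x)$ consist of the last $2\tau$ edges, and let $Q(x)$ be the part before the tip.

Greedily color $V(G)$ with $\Delta^{10\tau+1}$ colors so that distinct vertices at distance at most $10\tau$ get different colors. Give $x\in Y$ the color of $s(x)$, and let $Z'$ be a monochromatic $r$-component of $Y$. Let $D'$ be the union, over $x\in Z'$, of $Q(x)$ and all walks in $D$ of length at most $R$ starting at $x$. We show that $Z'$ is a $(j+1)$-cell. As $R\ge r$, the subgraph $D'$ satisfies (C1), and it is connected because $Z'$ is $r$-connected.

\medskip\noindent\emph{Property (C2).} Every vertex of $A$, of $D'$ and of the new walks is within distance $8\tau$ of $D$. So it is at distance at least $4\tau$ from $A_1,\dots,A_j$. Also, $d(A,D')\ge2\tau$ by (\ref{eq:moat}) and the definition of $Q(x)$. Together with (\ref{eq:old}), this proves (C2).

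\medskip\noindent\emph{Property (C3) for $i\le j$.} Let $x\in Z'$. The part of $P_i(x)$ before its tip lies in $D'$. Let $y\in V(D')$ satisfy $d(y,T_i(x))\le\tau$. There is a vertex $y_0\in V(D)\cap V(D')$ with $d_{D'}(y,y_0)\le10\tau$. Indeed, either $y\in V(D)$, or $y$ lies on some $Q(x')$, and then we go back along $Q(x')$ to the previous vertex of the path in $\Gamma$.

Now $d(y_0,T_i(x))\le11\tau<\tau_j$, so $d_D(x,y_0)\le R$. A path of $D$ witnessing this lies in $D'$. Therefore $d_{D'}(x,y)\le R+10\tau\le R_{j+1}$.

\medskip\noindent\emph{Property (C3) for $i=j+1$.} Let $x\in Z'$, and let $y\in V(D')$ satisfy $d(y,T_{j+1}(x))\le\tau$. Then $d(y,A)\le3\tau$. By (\ref{eq:moat}) and the choice of the vertices $s(x')$, this forces $y$ to lie on the first half of $\gamma(s(x'))$ for some $x'\in Z'$. Hence $d(s(x'),s(x))\le2\tau+\tau+4\tau\le10\tau$. These two vertices have the same color, so they are equal. Thus $y$ lies on $Q(x)$, and $d_{D'}(x,y)\le R_{j+1}$.
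\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Starting with the $0$-cell $V(G)$, refine $h$ times using Lemma \ref{lem:cell}. Components of diameter at most $2R_h$ are left as they are. By Lemma \ref{lem:end}, an $h$-cell has diameter at most $\binom h2(2R_h+\delta+r)$, and $R_h$ is a constant multiple of $r$. So there are integers $c$ and $C$, depending only on $\Delta,\delta,h$, such that $G$ has an $(r,Cr)$-bounded coloring with $c$ colors for every positive integer $r$. This proves that the Assouad--Nagata dimension is finite.

For the asymptotic dimension, we use the standard argument behind the finite union theorem \cite{BD}. Fix $r\ge\delta$. For a positive integer $s$, let $n=\Delta^{Cs+1}$ and $K=56h^2n_2$. Then $K=O(\log s)$ as $s\to\infty$, so we can choose $s$ with $s\ge(7K)^cr$.

Let $V_1,\dots,V_c$ be the color classes of an $(s,Cs)$-bounded coloring. Each $s$-component of $V_i$ has at most $n$ vertices. Apply Theorem \ref{thm:main} with $k=2$ to these components separately. We find that for every $\delta\le r'\le s$, the set $V_i$ has an $(r',Kr')$-bounded coloring with $9^h$ colors.

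Let $D_i=(7K)^ir$. We show by induction that $V_1\cup\dots\cup V_i$ has an $(r,D_i)$-bounded coloring with $9^h$ colors. The case $i=0$ is trivial. Given the coloring for $i-1$, extend it by the above coloring of $V_i$ with $r'=3D_{i-1}$.

Consider a monochromatic sequence with steps at most $r$. Each run of its points outside $V_i$ has diameter at most $D_{i-1}$. So its successive points in $V_i$ are at distance at most $D_{i-1}+2r\le r'$, and all of them lie in one monochromatic $r'$-component of $V_i$. The ends of the sequence are therefore at distance at most $Kr'+2(D_{i-1}+r)\le D_i$. The case $i=c$ proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not removed the dependence on $n$ from Theorems \ref{thm:padded} and \ref{thm:main}. So the conjecture in \cite{DRSW} remains open, as does the question in \cite{B+} for unbounded degrees.

Improving Lemma \ref{lem:intervals} alone cannot remove this dependence. Take as vertices all tuples $a_{-L}<\dots<a_L$ in $[n]$, with $I_s=[a_{-s},a_s]$, and join two tuples if one is a shift of the other. Fix $L$ and the number of colors. If $n$ is large, Ramsey's theorem gives a monochromatic path whose ends have disjoint intervals $I_L$.

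Finally, we return to anticomplete pairs in dense graphs. Subdivide every edge of $K_t$ at least once. Then add any edges between subdividing vertices that lie on distinct edges of $K_t$ with a common end. The result is a \emph{weak-subdivision} of $K_t$. Tomon \cite{T} conjectured the following theorem and observed that it would be sharp. He proved it for $t=5$, and for general $t$ with $\frac1{2(t-1)}$ in place of $\frac1{t-1}-\epsilon$.

\begin{theorem}\label{thm:threshold}
For every $t\ge3$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $n$ is sufficiently large, then every graph $G$ with $n$ vertices, at most $(\frac1{t-1}-\epsilon)\frac{n^2}2$ edges and no induced weak-subdivision of $K_t$ has two anticomplete sets of size at least $\delta n$.
\end{theorem}

An $n$-vertex graph is \emph{$\eta$-full} if it has no two anticomplete sets of size at least $\eta n$. It is \emph{$(\eta,\beta)$-dense} if every set of $m\ge\eta n$ vertices spans at least $\beta m^2$ edges. We use the Regularity lemma and two known results.
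\begin{enumerate}
\item[(a)] (\cite{CSSS}) For every graph $H$ there is $\beta\in(0,1)$ such that every graph with $m\ge2$ vertices, at most $\beta m^2$ edges and no induced subdivision of $H$ has two anticomplete sets of size at least $\beta m$.
\item[(b)] (A special case of the embedding lemma of \cite{T}.) For $t\ge3$ and $0<\epsilon_1<\beta<1$ there is $\lambda_0>0$, and then for every $k$ there is $\eta>0$, such that the following holds. Let $G$ be a sufficiently large $\eta$-full and $(\eta,\beta)$-dense graph with a $\lambda$-regular partition into $k$ parts, where $\lambda\le\lambda_0$. Suppose that $t$ of the parts are pairwise $\lambda$-regular, and for each of them, the densities to the other $t-1$ sum to less than $1-\epsilon_1$. Then $G$ has an induced weak-subdivision of $K_t$.
\end{enumerate}
The new step is an exchange argument in the spirit of Motzkin and Straus \cite{MS}. For a related unweighted result, see Kogan \cite{K}.

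\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Take $\beta$ from (a) with $H=K_t^{(1)}$. Fix $0<\epsilon_1<\min\{\epsilon,\beta\}$ and $\lambda=\min\{\lambda_0,\epsilon/10\}$. Take a $\lambda$-regular partition of $G$ into $k\ge10/\epsilon$ parts, where $k$ is bounded in terms of $t$ and $\epsilon$. Choose $\eta$ so that (b) holds for all possible values of $k$, and let $\delta=\eta\beta$. Suppose that $G$ is $\delta$-full. Then it is $\eta$-full, and by (a) it is $(\eta,\beta)$-dense.

Let $W_{ij}$ be the density between parts $i$ and $j$ if they are distinct and form a regular pair, and let $W_{ij}=1$ otherwise. The average entry of $W$ is at most $\frac1{t-1}-\frac\epsilon2$. Let $\mu$ be a probability vector minimizing $\gamma=\mu^TW\mu$. Then $(t-1)\gamma\le1-\epsilon$. By minimality, $(W\mu)_i=\gamma$ for every $i$ in the support of $\mu$.

Choose $i_1,\dots,i_t$ in the support of $\mu$, with repetitions allowed, minimizing $\sum_{a<b}W_{i_ai_b}$. Replacing $i_a$ by a $\mu$-random index cannot decrease this sum. Taking expectations gives
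\[
\sum_{b\ne a}W_{i_ai_b}\le\sum_{b\neq a}(W\mu)_{i_b}=(t-1)\gamma<1-\epsilon_1\qquad\text{for every }a\in[t].
\]
In particular, none of these entries equals $1$, so the $t$ parts are distinct and pairwise regular. Now (b) gives an induced weak-subdivision of $K_t$, a contradiction.
\end{proof}

\end{document}
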